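# Generalized cut-set bounds: a stronger family, and a complete description for four sinks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salimi, Liu and Cui gave an explicit family of generalized cut-set bounds for broadcast networks. We give a larger family that improves on theirs by a factor Ω(log K) on some networks with K sinks. We then determine all generalized cut-set bounds for four sinks: their weights are exactly the monotone set functions that admit a cross-monotone cost sharing. This gives the capacity region of the general four-sink combination network with all fifteen messages, previously known only up to three sinks. The description of the weights fails for five sinks. We also find the capacity region when any number of further sinks demand every message.

## 1. Setting and results

### 1.1 Weights

A broadcast network is an acyclic capacitated network whose single source holds independent uniform messages. Sink $k\in[K]$ demands a set $I_k$ of messages, possibly empty. Codes are deterministic block codes with vanishing error probability, and the set of achievable rates is taken to be closed.

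For each $k$, fix a finite-capacity cut $A_k$ separating sink $k$ from the source. The *pattern* of a message $i$ is $\{k:i\in I_k\}$, and that of an arc $a$ is $\{k:a\in A_k\}$. For nonempty $V\subseteq[K]$, let $R_V$ and $C_V$ be the total rate and total capacity with pattern $V$.

A *weight* is a function $w:2^{[K]}\to\mathbb R$ with $w(\emptyset)=0$. It is *monotone* if it is nondecreasing under inclusion. It is *valid* if

$$\langle w,R\rangle:=\sum_V w(V)R_V\ \le\ \sum_V w(V)C_V=:\langle w,C\rangle \tag{1}$$

for every network, every choice of cuts and every achievable rate tuple. Let $\mathcal W_K$ be the cone of valid weights. Every linear bound that applies the same unions and intersections to the $I_k$ and to the $A_k$ has the form (1). The standard cut-set bounds have $w(V)=\mathbf 1[V\cap S\ne\emptyset]$.

A *combination network* has, for each nonempty $V$, one link of capacity $C_V$ from the source that is seen by exactly the sinks in $V$. Unless stated otherwise, $A_k$ is then the set of links seen by sink $k$. Every finite-capacity cut for sink $k$ contains this set.

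### 1.2 Previous results

The main theorem of Salimi, Liu and Cui [1, Theorem 2] reads as follows. Choose nonempty $G,U,T\subseteq[K]$, a set $Q\subseteq\{2,\dots,|U|\}$, and integers $1\le r_q\le|T|$ for $q\in Q$. Assume:

- **(H1)** Every arc pattern that meets $U$ meets $G$.
- **(H2)** For each $q\in Q$, every arc or message pattern $V$ with $|V\cap U|\ge q$ has $|V\cap T|\ge r_q$.

Then (1) holds for

$$w_{\rm SLC}(V)=\mathbf 1[V\cap G\neq\emptyset]+\sum_{r\in\{2,\dots,|U|\}\setminus Q}\mathbf 1[|V\cap U|\ge r]+\sum_{q\in Q}F_q(|V\cap T|). \tag{2}$$

Here, with $\pi(r)=\prod_{p\in Q,\,p\le r}(1-1/p)$,

$$F_q(j)=\sum_{1\le r\le\min(j,r_q),\ r\notin Q}\frac{\pi(r)}{r_q\pi(r_q)}.$$

The summands are the coefficients $\alpha_Q(q,r)$ of [1]. We call these inequalities the *SLC bounds*. The journal version [2] also gives a general recipe for turning suitable submodular inequalities into bounds. As stressed in [6], the difficulty is then to find the right inequalities. Our bounds also rest on submodularity, and our comparisons are with the explicit family (2).

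Known capacity results for combination networks include:

- three sinks and all messages (Grokop and Tse [3]);
- symmetric capacities and symmetric rates (Tian [4]; see also [2]);
- two nested messages, with at most three sinks that do not demand both (Saeedi Bidokhti, Prabhakaran and Diggavi [5]);
- all message sets in which at most two sinks do not demand everything (Salman and Varanasi [6]).

The general problem for more than three sinks is stated as open in [4] and [6].

### 1.3 New results

Let $v$ be a monotone weight, and let $\phi=(\phi_1,\dots,\phi_K)$ be nonincreasing functions $[0,\infty)\to[0,\infty)$. Define the monotone weight

$$J_\phi v(V)=\sup\Big\{t\ge0:\ t\le v(V)+\sum_{k\in V}\phi_k(t)\Big\}.$$

Note that $J_0v=v$. Let $\mathcal G_K$ be the smallest convex cone of monotone weights that contains $0$ and obeys the following rule.

> If $v\in\mathcal G_K$ and $v=v_1+\dots+v_r$, where each weight $v_j$ is a nondecreasing function of $v$, then $J_{\phi^1}v_1+\dots+J_{\phi^r}v_r\in\mathcal G_K$ for all $\phi^1,\dots,\phi^r$.

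Call $F$ *star-shaped* if $F(0)=0$, $F$ is nondecreasing, and $F(s)/s$ is nonincreasing for $s>0$.

**Theorem 1 (any number of sinks).**

(a) Every weight in $\mathcal G_K$ is valid. In particular, $F(\sum_{k\in V}b_k)$ is valid for every star-shaped $F$ and all $b_k\ge0$.

(b) These bounds imply every SLC bound, even when (H2) is assumed only for arcs.

(c) If $R$ satisfies the standard cut-set bounds, then $R/5$ satisfies all SLC bounds. In contrast, for $K=2^{L+1}-1$ there are a network and an $R$ satisfying the standard cut-set bounds for which $\mathcal G_K$ excludes $\theta R$ whenever $\theta>2/(L+2)$.

(d) Already for $K=4$, a bound from $\mathcal G_4$ excludes a rate tuple that satisfies all SLC bounds.

A *cross-monotone sharing* of $w$ is a family of numbers $\xi_k(V)\ge0$, for $k\in V$, such that

$$\sum_{k\in V}\xi_k(V)=w(V),\qquad \xi_k(V)\ge\xi_k(V')\quad\text{whenever }k\in V\subseteq V'.$$

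This is the cost version of Sprumont's population monotonic allocation schemes [8]. Let $\mathcal P_K$ be the polyhedral cone of monotone weights that have such a sharing.

An *up-set* is a family of subsets of $[K]$ closed under taking supersets. Let $\mathcal L$ be the lattice of up-sets not containing $\emptyset$. It includes the empty family $\bot$ and the families $\mathcal S_k=\{V:k\in V\}$. For a vector $m$, write $m(\mathcal F)=\sum_{V\in\mathcal F}m_V$.

**Theorem 2 (all bounds for four sinks).** For every $K$ we have $\mathcal W_K\subseteq\mathcal P_K$, with equality if and only if $K\le4$. For a combination network with $K\le4$ and $R\ge0$, the following are equivalent.

(i) $R$ is achievable.

(ii) Inequality (1) holds for all $w\in\mathcal P_K$.

(iii) There is a real vector $m$, of unrestricted sign, such that for all $\mathcal F\in\mathcal L$ and all $k$,

$$R(\mathcal F)\le m(\mathcal F),\qquad m(\mathcal S_k\setminus\mathcal F)\le C(\mathcal S_k\setminus\mathcal F).$$

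Linear codes achieve this region.

For the last result, write $\overline V=[4]\setminus V$. An up-set $\mathcal F\subseteq2^{[4]}$ defines a subgraph $\Gamma(\mathcal F)$ of the complete graph $K_4$. It has vertex $i$ when $\overline{\{i\}}\in\mathcal F$, and edge $ij$ when $\overline{\{i,j\}}\in\mathcal F$. Let $\gamma(\mathcal F)$ be the number of edges in a maximal forest of $\Gamma(\mathcal F)$.

**Theorem 3 (further sinks that demand everything).** Consider a combination network in which sinks $5,\dots,K$ demand every message. For $V\subseteq[4]$, possibly empty, let $R'_V$ be the rate of the message for $V\cup\{5,\dots,K\}$. Let $C^k_V$ be the total capacity of the links seen by sink $k$ whose pattern meets $[4]$ in exactly $V$. Put $\mathcal T_k=\{V\subseteq[4]:k\in V\}$ for $k\le4$, and $\mathcal T_k=2^{[4]}$ for $k\ge5$.

Then $R'\ge0$ is achievable if and only if there are $m\in\mathbb R^{2^{[4]}}$ and $\mu\ge0$ such that $\rho=m+\mu\gamma$ satisfies

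$$R'(\mathcal F)\le\rho(\mathcal F)\quad\text{for all up-sets }\mathcal F\subseteq2^{[4]},$$

$$\rho(\mathcal T_k)-\rho(\mathcal F)\le C^k(\mathcal T_k\setminus\mathcal F)\quad\text{for all }k\text{ and all up-sets }\mathcal F\subseteq\mathcal T_k.$$

Linear codes achieve this region, and the term $\mu\gamma$ cannot be dropped.

The key step for Theorems 2 and 3 is Proposition 8. For $K=4$, it bounds every submodular function on $\mathcal L$ by a modular function plus a multiple of $\gamma$, with equality at each $\mathcal S_k$.

## 2. From codes to submodular functions

Let $g:\mathcal L\to\mathbb R$ be submodular with $g(\bot)=0$. For a monotone weight $w$, its Lovász extension is

$$\hat g(w)=\int_0^\infty g(\{w>t\})\,dt.$$

We recall the greedy construction [11]. Extend any chain in $\mathcal L$ to a maximal chain. Consecutive members differ by one set $V$; let $s_V$ be the corresponding increment of $g$. Then $s=g$ on the chain. Intersecting the chain with $\mathcal F$ and using submodularity gives $s(\mathcal F)\le g(\mathcal F)$ for every $\mathcal F\in\mathcal L$.

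Thus $\hat g(w)$ is the maximum of $\langle s,w\rangle$ over these finitely many vectors $s$. In particular, $\hat g$ is continuous and sublinear, and it is additive on weights whose level sets lie in a common chain.

Call $g$ *admissible* if, in addition, $g(\mathcal S_k)\le g(\mathcal F)$ whenever $\mathcal F\subseteq\mathcal S_k$. Call a monotone weight $w$ *certified* if $\hat g(w)\le0$ for every admissible $g$. Certified weights form a convex cone.

**Lemma 4.** Every certified weight is valid.

*Proof.* Take a sequence of codes achieving $R$, with block lengths $n\to\infty$. Let $n\rho_n(\mathcal F)$ be the joint entropy of all messages and arc symbols whose patterns lie in $\mathcal F$. Along a subsequence, $\rho_n$ converges to a submodular function $\rho$. It satisfies

$$R(\mathcal F)\le\rho(\mathcal F)\quad(\mathcal F\in\mathcal L),\qquad \rho(\mathcal S_k)-\rho(\mathcal F)\le C(\mathcal S_k\setminus\mathcal F)\quad(\mathcal F\in\mathcal L,\ \mathcal F\subseteq\mathcal S_k). \tag{3}$$

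The first inequality follows from independence of the messages. The second follows from the capacity constraints and Fano's inequality, since the messages in $I_k$ are decoded from the symbols on $A_k$.

Hence $g=\rho-C$ is admissible and $R-C\le g$ on $\mathcal L$. Integrating over the level sets of $w$ gives $\langle w,R-C\rangle\le\hat g(w)\le0$. ∎

## 3. Proof of Theorem 1(a)–(c)

**Lemma 5.** If $g$ is admissible and $v$ is a monotone weight, then $\hat g(J_\phi v)\le\hat g(v)$.

*Proof.* Put $w=J_\phi v$, and suppose first that the $\phi_k$ are continuous. Then

$$w(V)=v(V)+\sum_{k\in V}\phi_k(w(V)).$$

Choose a greedy vector $s$ for the chain of level sets $\{w>t\}$, $t\ge0$. For each such level set $\mathcal F$,

$$s(\mathcal S_k\setminus\mathcal F)=s(\mathcal S_k\cup\mathcal F)-g(\mathcal F)\le g(\mathcal S_k\cup\mathcal F)-g(\mathcal F)\le g(\mathcal S_k)-g(\mathcal S_k\cap\mathcal F)\le0.$$

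Since $\phi_k$ is nonnegative and nonincreasing, the function $V\mapsto\mathbf 1[k\in V]\phi_k(w(V))$ is a nonnegative combination of the indicators of these families $\mathcal S_k\setminus\mathcal F$. Therefore $\hat g(w)=\langle s,w\rangle\le\langle s,v\rangle\le\hat g(v)$.

In general, use the continuous nonincreasing functions $\phi_k^\varepsilon(t)=\varepsilon^{-1}\int_t^{t+\varepsilon}\phi_k$. They satisfy $\phi_k(t+\varepsilon)\le\phi_k^\varepsilon(t)\le\phi_k(t)$, so $w-\varepsilon\le J_{\phi^\varepsilon}v\le w$. Let $\varepsilon\to0$. ∎

**Lemma 6.** Let $F$ be star-shaped and let $b(V)=\sum_{k\in V}b_k$ with $b_k\ge0$. There is a $\phi$ with $J_\phi0=F\circ b$. If $F\le1$, the same $\phi$ gives $J_\phi\mathbf 1_{\mathcal F}=\max(\mathbf 1_{\mathcal F},F\circ b)$ for all $\mathcal F\in\mathcal L$.

*Proof.* Let $s_1<\dots<s_n$ be the positive values of $b(V)$. Put $\varphi(t)=F(s_j)/s_j$ for the least $j$ with $F(s_j)\ge t$, and $\varphi(t)=0$ if there is no such $j$. This function is nonincreasing. Take $\phi_k=b_k\varphi$.

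At $t=F(s_i)$ we have $s_i\varphi(t)\ge t$. For $t>F(s_i)$ we have $s_i\varphi(t)\le F(s_i)<t$. This proves the first claim, and the second claim outside $\mathcal F$. If $F\le1$, then $\varphi$ vanishes above $1$, so $J_\phi\mathbf 1_{\mathcal F}=1$ on $\mathcal F$. ∎

**Proof of (a).** In the rule defining $\mathcal G_K$, the level sets of all the $v_j$ lie in one chain. So for admissible $g$,

$$\hat g\Big(\sum_jJ_{\phi^j}v_j\Big)\le\sum_j\hat g(J_{\phi^j}v_j)\le\sum_j\hat g(v_j)=\hat g(v).$$

The rule therefore preserves certified weights. Now apply Lemmas 4 and 6. ∎

**Proof of (b).** Induction on $j$ gives $\sum_{r\le j,\,r\notin Q}\pi(r)=j\pi(j)$. Hence $F_q(j)=j\pi(j)/(r_q\pi(r_q))$ for $j\le r_q$, and $F_q(j)=1$ for $j\ge r_q$. So $F_q$ is star-shaped on the integers and is at most $1$.

The weight $u(V)=|V\cap U|$ lies in $\mathcal G_K$. Split it as $\sum_{r=1}^{|U|}\mathbf 1[u\ge r]$. Using Lemma 6, replace the term $r=1$ by its maximum with $\mathbf 1[V\cap G\ne\emptyset]$. Likewise, replace each term $r=q\in Q$ by its maximum with $F_q(|V\cap T|)$.

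The resulting weight $w'\in\mathcal G_K$ satisfies $w'\ge w_{\rm SLC}$, with equality on arc patterns by (H1) and (H2). Thus

$$\langle w_{\rm SLC},R\rangle\le\langle w',R\rangle\le\langle w',C\rangle=\langle w_{\rm SLC},C\rangle.\qquad∎$$

**Proof of (c).** Call a nonnegative combination of standard cut-set weights a *coverage weight*. The function $B=\sum_{q\in Q}F_q$ is star-shaped. Put $\bar B(0)=0$ and

$$\bar B(i)=\min_{1\le j\le K}B(j)(1+i/j)\qquad(1\le i\le K).$$

Then $B\le\bar B\le2B$. Also, $\bar B$ is concave and nondecreasing, so it is a nonnegative combination of the functions $\min(i,r)$ for $r=1,\dots,K$.

Let $S$ contain each element of $T$ independently with probability $1/r$. With $i=|V\cap T|$, the coverage weight

$$r\Pr[V\cap S\neq\emptyset]=r\big(1-(1-1/r)^i\big)$$

lies between $(1-1/e)\min(i,r)$ and $\min(i,r)$. Since $2e/(e-1)<4$, there is a coverage weight $c_0$ with $B(|V\cap T|)\le c_0(V)\le4B(|V\cap T|)$.

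The coverage weight $c=\mathbf 1[V\cap G\ne\emptyset]+u+c_0$ is at least $w_{\rm SLC}$. On arc patterns we have $u\le w'=w_{\rm SLC}$, so $c\le5w_{\rm SLC}$ there. The standard cut-set bounds now give

$$\langle w_{\rm SLC},R\rangle\le\langle c,R\rangle\le\langle c,C\rangle\le5\langle w_{\rm SLC},C\rangle.$$

For the second assertion we use a binary-tree version of priority encoding transmission, where a logarithmic loss is familiar [9, 10]. The sinks are the nodes of a complete binary tree of height $L$. Each leaf has a unit link, seen by that leaf and its ancestors. Message $j\in\{0,\dots,L\}$ is demanded by all nodes of height at least $j$. Its rate is $1$ for $j=0$ and $2^{j-1}$ otherwise.

A set of sinks of maximum height $j$ demands total rate $2^j$ and sees at least $2^j$ links. So all standard cut-set bounds hold.

Define weights recursively from the leaves by

$$w_x(V)=\max\Big(\mathbf 1[x\in V],\ \sum_{y\text{ a child of }x}w_y(V)\Big).$$

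These are integer-valued, so $w_x=J_\phi(\sum_yw_y)$, where $\phi_x(t)=\mathbf 1[t\le1]$ and the other $\phi_k$ vanish. Hence $w=w_{\rm root}\in\mathcal G_K$. Each link has weight $1$, and message $j$ has weight $2^{L-j}$. Thus $\langle w,C\rangle=2^L$ and $\langle w,R\rangle=2^L(1+L/2)$. ∎

## 4. A domination theorem for four sinks

In this section $\{i,j,k,l\}=[4]$. Subgraphs of $K_4$ may omit vertices, and they form a lattice under union and intersection. Deleting an edge keeps its endpoints. Let $\Delta_k$ be the triangle avoiding $k$. Let $\nu(\Gamma)$ be the number of edges of $\Gamma$ outside a maximal forest. A function of $\Gamma$ is *affine* if it is a constant plus a linear combination of vertex and edge indicators.

**Lemma 7.** Let $d$ be a supermodular function on the edge sets of $K_4$ that vanishes on sets of size at most one. There are an affine function $\ell$ and numbers $\lambda_k,\mu\ge0$ such that, for every subgraph $\Gamma$,

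$$D(\Gamma):=d(E(\Gamma))+\ell(\Gamma)\ \ge\ \sum_k\lambda_k\mathbf 1[\Delta_k\subseteq\Gamma]+\mu\,\nu(\Gamma), \tag{4}$$

with equality for each triangle.

*Proof.* Supermodularity makes $d$ nonnegative and nondecreasing. Put

$$\tau_k=d(\Delta_k),\qquad\kappa=d(K_4),\qquad\sigma=\sum_k\tau_k-\kappa.$$

Two triangles share one edge, so

$$\kappa\ge d(\Delta_i\cup\Delta_j)\ge\tau_i+\tau_j. \tag{5}$$

If $\sigma\le0$, take $\ell=0$, $\mu=0$ and $\lambda_k=\tau_k$. Then (4) holds, because a subgraph other than $K_4$ contains at most two triangles.

Now suppose $\sigma>0$. Write $z^+=\max(z,0)$ and set

$$y_k=(\sigma-\tau_k)^+,\quad\lambda_k=(\tau_k-\sigma)^+,\quad Y=\sum_ky_k,\quad x=(Y-\sigma)^+,\quad\mu=(\sigma-Y)^+,$$

$$\ell(\Gamma)=x\big(1-|V(\Gamma)|+|E(\Gamma)|\big)+\sum_{k\in V(\Gamma)}y_k\,(1-\deg_\Gamma k).$$

Then $D$ is supermodular. It equals $x$ on the empty graph, $y_k$ on the single vertex $k$, and $0$ on a single edge with its endpoints. From $\tau_k+y_k=\sigma+\lambda_k$ and $\mu=\sigma-Y+x$ we get

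$$D(\Delta_k)=\tau_k+x-Y+y_k=\lambda_k+\mu,\qquad D(K_4)=\kappa+3x-2Y=\sum_k\lambda_k+3\mu.$$

So (4) holds for all these graphs, with equality for triangles.

*Other connected graphs.* If $\Gamma_1\cap\Gamma_2$ is a single edge with its endpoints, then

$$D(\Gamma_1\cup\Gamma_2)\ge D(\Gamma_1)+D(\Gamma_2). \tag{6}$$

In particular, $D(K_4-ij)=D(\Delta_i\cup\Delta_j)\ge\lambda_i+\lambda_j+2\mu$, which is (4) for this graph. By supermodularity, every $\Gamma$ containing the edge $ij$ then satisfies

$$D(\Gamma)-D(\Gamma-ij)\le D(K_4)-D(K_4-ij)\le\lambda_k+\lambda_l+\mu. \tag{7}$$

Deleting $kl$ from $K_4-ij$ and using (7) shows that $D\ge\mu$ on a four-cycle.

Consider the two-edge path $\Delta_l-jk$, whose middle vertex is $i$. On it, (7) gives $D\ge-\lambda_i$, and the definition gives $D\ge-y_i$. One of $\lambda_i,y_i$ is zero, so $D\ge0$.

The remaining connected graphs are the three-edge trees and the triangle with a pendant edge. Each arises by gluing a two-edge path along an edge to another such path or to a triangle. So (6) gives (4) for them.

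*Disconnected graphs.* If $x=0$, then $D$ vanishes on the empty graph and is superadditive over components. The right side of (4) is additive over components, so (4) follows.

Suppose $x>0$, so that $Y>\sigma$ and $\mu=0$. We claim that

$$y_i+y_j\le\sigma\qquad(i\ne j). \tag{8}$$

This is clear if one term is zero. Otherwise it says $\sigma\le\tau_i+\tau_j$, which is (5) for the pair $k,l$.

By (8), at least three of the $y_k$ are positive. Relabel so that $\lambda_1=\lambda_2=\lambda_3=0$. By (7), adding an edge at vertex $4$ between existing vertices does not increase $D$. If $\lambda_4=0$, the same holds for every edge. So if $4\in V(\Gamma)$ or $\lambda_4=0$, we can make $\Gamma$ connected without increasing $D$ and without decreasing the right side of (4). This proves (4) in those cases.

Finally, suppose $4\notin V(\Gamma)$ and $\lambda_4>0$. Then $y_4=0$, and (8) gives $x=y_1+y_2+y_3-\sigma\le y_i$ for $i\le3$. As $\Gamma$ has at most three vertices, it arises from a connected graph by adding isolated vertices. Adding the isolated vertex $i$ changes $D$ by $y_i-x\ge0$ and leaves the right side of (4) unchanged. ∎

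**Proposition 8.** Let $K=4$, and let $\rho$ be submodular on $\mathcal L$ with $\rho(\bot)=0$. There are a real vector $m$ and $\mu\ge0$ such that

$$\rho(\mathcal F)\le m(\mathcal F)+\mu\gamma(\mathcal F)\qquad(\mathcal F\in\mathcal L),$$

with equality at $\mathcal S_1,\dots,\mathcal S_4$.

*Proof.* Write $\bar k=\overline{\{k\}}$ and $\mathcal S_k^+=\mathcal S_k\cup\{\bar k\}$. Put

$$\alpha_k=\rho(\mathcal S_k^+)-\rho(\mathcal S_k),\qquad\beta_k=\rho(\mathcal S_k^+)-\rho(\mathcal S_k^+\setminus\{\{k\}\}).$$

Define a submodular function on edge sets by

$$h(E)=\rho\big(\{V:|V|\ge3\}\cup\{\bar e:e\in E\}\big).$$

Given $\mathcal F\ne\bot$, first add its missing triples one at a time. An up-set that misses $\bar k$ is contained in $\mathcal S_k$, so adding $\bar k$ increases $\rho$ by at least $\alpha_k$. Then delete the singletons one at a time. An up-set that contains $\{k\}$ and all triples contains $\mathcal S_k^+$, so deleting $\{k\}$ decreases $\rho$ by at most $\beta_k$. With $\Gamma=\Gamma(\mathcal F)$, this gives

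$$\rho(\mathcal F)\le h(E(\Gamma))-\sum_{k:\,\bar k\notin\mathcal F}\alpha_k+\sum_{k:\,\{k\}\in\mathcal F}\beta_k. \tag{9}$$

Equality holds for $\mathcal F=\mathcal S_k$, by the definitions of $\alpha_k$ and $\beta_k$.

Let $h_0(E)=h(\emptyset)+\sum_{e\in E}(h(\{e\})-h(\emptyset))$, and apply Lemma 7 to $d=h_0-h$. Since $\{k\}\in\mathcal F$ implies $\Delta_k\subseteq\Gamma$, we obtain

$$h(E(\Gamma))\le h_0(E(\Gamma))+\ell(\Gamma)-\sum_{k:\,\{k\}\in\mathcal F}\lambda_k-\mu|E(\Gamma)|+\mu\gamma(\mathcal F). \tag{10}$$

Again equality holds at $\mathcal S_k$, because $\Gamma(\mathcal S_k)=\Delta_k$.

Substitute (10) into (9). Apart from $\mu\gamma$, every term is an affine function of the indicators $\mathbf 1[V\in\mathcal F]$. The constant can be assigned to $m_{[4]}$, since every $\mathcal F\neq\bot$ contains $[4]$. For $\mathcal F=\bot$, both sides of the claim vanish. ∎

## 5. Every weight in $\mathcal P_4$ is valid

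We abbreviate $w(\{i,j\})$ to $w(ij)$, and similarly for other sets. For a sharing $\xi$, put

$$p_{kj}=\xi_k(\{k,j\}),\qquad a_k=\max_{j\neq k}p_{kj}.$$

**Lemma 9.** Every $w\in\mathcal P_4$ has a cross-monotone sharing such that $\sum_ka_k\le\sum_{e\in\Theta}w(e)$ for every spanning tree $\Theta$ on $[4]$.

*Proof.* The sharings form a compact set. Choose one that minimizes $\sum_ka_k$. Draw an arrow $k\to j$ when $p_{kj}=a_k$. We use two facts.

**(A)** *If $k\to j$ is the only arrow out of $k$, then $j\to k$.*

Otherwise, move a small amount from $p_{kj}$ to $p_{jk}$. The sharing stays cross-monotone, because $\xi_k(kjl)\le p_{kl}<p_{kj}$ for $l\notin\{k,j\}$, and $p_{jk}<a_j\le\xi_j(\{j\})$. The move lowers $a_k$ and changes no other $a_i$, contradicting minimality.

**(B)** *For distinct $i,j,k$,*

$$(p_{jk}-p_{ji})^++(p_{kj}-p_{ki})^+\le\min(p_{ij},p_{ik}).$$

With $V=\{i,j,k\}$, the inequality $w(jk)\le w(V)$ says

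$$(p_{jk}-\xi_j(V))+(p_{kj}-\xi_k(V))\le\xi_i(V).$$

Both brackets are nonnegative. Also $\xi_j(V)\le p_{ji}$, $\xi_k(V)\le p_{ki}$ and $\xi_i(V)\le\min(p_{ij},p_{ik})$. This proves (B).

A spanning tree on four vertices is a star or a path.

*Star.* Let the centre be $1$, with $p_{12}\le p_{13}\le p_{14}$. We must show that

$$\sum_{j=2}^4(a_j-p_{j1})\le p_{12}+p_{13}.$$

Choose one arrow out of each leaf. We can do this so that at most two of the three pairs of leaves are used. Indeed, if all three are used, the chosen arrows form a directed triangle. By (A), some leaf then has a second arrow, and we switch to it.

An arrow $j\to1$ contributes zero to the sum. By (B), the arrows on a pair $jk$ together contribute at most $\min(p_{1j},p_{1k})$. Two distinct pairs therefore contribute at most $p_{12}+p_{13}$.

*Path.* Let the edges be $12,23,34$. Let $b_k$ be the largest share of $k$ on an edge of the path. Put $c_2=\min(p_{21},p_{23})$ and $c_3=\min(p_{32},p_{34})$. Then

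$$w(12)+w(23)+w(34)=\sum_kb_k+c_2+c_3.$$

Suppose that each of $1$ and $4$ has an arrow into $\{2,3\}$. Then (B) gives

$$(a_1-b_1)+(a_3-b_3)\le(p_{13}-p_{12})^++(p_{31}-p_{32})^+\le c_2.$$

Symmetrically, $(a_2-b_2)+(a_4-b_4)\le c_3$, and we are done.

Otherwise, by symmetry, $1\to4$ is the only arrow out of $1$. By (A), $4\to1$. Since there is no arrow $1\to3$, (A) also shows that $3$ has an arrow to $2$ or $4$. So $a_3=b_3$. If also $a_2=b_2$, we finish with

$$a_1+a_4=w(14)\le w(1234)\le b_1+c_2+c_3+b_4.$$

If $a_2>b_2$, then $2\to4$ is the only arrow out of $2$, so $4\to2$. We finish by adding

$$a_2+a_4=w(24)\le w(234)\le p_{23}+c_3+p_{43},\qquad a_3=p_{32}+p_{34}-c_3,\qquad a_1\le w(1)\le w(12).\quad∎$$

**Proposition 10.** Every $w\in\mathcal P_4$ is certified, and hence valid.

*Proof.* Let $g$ be admissible, and write $\nu(\mathcal F)=\nu(\Gamma(\mathcal F))$. Apply Proposition 8 and absorb the edge count into $m$. This gives $g\le g':=m-\mu\nu$, with equality at each $\mathcal S_k$. Consequently $g'(\mathcal S_k)\le g'(\mathcal F)$ for all up-sets $\mathcal F\subseteq\mathcal S_k$.

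Take the sharing from Lemma 9, and use the up-set $\mathcal F=\{V\ni k:\xi_k(V)\le t\}$. Here $\nu(\mathcal S_k)=1$ and $\nu(\mathcal F)=\mathbf 1[t\ge a_k]$, so

$$m(\{V\ni k:\xi_k(V)>t\})\le\mu\,\mathbf 1[t<a_k].$$

Integrating over $t\ge0$ and summing over $k$ gives $\langle m,w\rangle\le\mu\sum_ka_k$. Therefore

$$\hat g(w)\le\mu\Big(\sum_ka_k-\int_0^\infty\nu(\{w>t\})\,dt\Big). \tag{11}$$

Give each edge $e$ of $K_4$ the value $w(\bar e)$, and greedily choose a spanning tree $M$ of maximum value. For each $t$, the edges of $M$ of value above $t$ form a maximal forest of $\Gamma(\{w>t\})$. So the integral in (11) equals $\sum_{e\notin M}w(\bar e)$.

The three pairs $\bar e$ with $e\notin M$ form a spanning tree. Otherwise they would form a triangle, the edges outside $M$ would form a star, and $M$ would be a triangle. Lemma 9 now shows that the right side of (11) is at most zero. ∎

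## 6. Linear codes

Let $Z_1,\dots,Z_K$ be subspaces of a finite-dimensional binary vector space. Put $Z_V=\bigcap_{k\in V}Z_k$ and $r(\mathcal F)=\dim\sum_{V\in\mathcal F}Z_V$.

**Lemma 11.** Let $m$ be a real vector and let $\mu\ge0$. If $R,C\ge0$ satisfy (3) with $\rho=m+\mu r$, then $R$ is achievable by linear codes on the combination network with capacities $C$.

For $\mu=0$ and $m\ge0$, this is essentially the rate-splitting bound of Romero and Varanasi [7]. To allow negative entries in $m$, we adapt the block Markov idea of [5].

*Proof.* The tuples $(R,C,m,\mu)$ satisfying the hypotheses form a rational polyhedral cone. Each is a nonnegative combination of integer points of that cone. By time sharing, we may assume that the tuple is integral.

*Step 1: a code for a padded network.* Choose an integer vector $N\ge0$ with $m+N\ge0$. Form a new arrangement $(Z'_k)$ as the direct sum of $\mu$ copies of $(Z_k)$ and, for each $V$, a space of dimension $m_V+N_V$ that is a summand of $Z'_k$ exactly when $k\in V$. Its rank function on $\mathcal L$ is $r'=\rho+N$. So (3) holds for $R+N$, $C+N$ and $r'$.

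Extend scalars to a large finite field of characteristic two. In each $Z'_V$, choose $R_V+N_V$ *message vectors* and $C_V+N_V$ *link vectors*.

We use Rado's theorem [12]: for subspaces $E_1,\dots,E_n$, the largest rank of vectors $e_i\in E_i$ is $\min_{J\subseteq[n]}\big(\dim\sum_{i\in J}E_i+n-|J|\big)$. Passing from a family of patterns to the up-set it generates does not change $r'$, so only up-sets matter in this minimum.

The first part of (3) then shows that the message vectors can be chosen independent. The second part shows that, for each $k$, the link vectors with $k\in V$ can be chosen to span $Z'_k$. Each of these $K+1$ properties holds outside the zero set of a nonzero minor. Over a large enough field, they hold simultaneously.

The encoder chooses a linear functional $f$, depending linearly on the messages, whose values on the message vectors are the message symbols. It sends the values of $f$ on the link vectors. Sink $k$ learns $f$ on $Z'_k$, and hence learns its messages.

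*Step 2: removing the padding.* Write $C\Rightarrow R$ if a zero-error linear code over this field delivers $R_V$ symbols to each group $V$ using $C_V$ symbols on each link $V$. This relation is additive. It is also transitive, because the messages of one code can carry the link symbols of another.

Step 1 gives $C+N\Rightarrow R+N$. Hence

$$nC+N\Rightarrow(n-1)C+R+N\Rightarrow\cdots\Rightarrow nR+N.$$

Let $n_0=\sum_VN_V$. Send the $n_0$ extra link symbols on every link of positive capacity. They reach every sink with $C(\mathcal S_k)>0$. The other sinks demand rate zero, because (3) gives $R(\mathcal S_k)\le C(\mathcal S_k)$. Thus $(n+n_0)C\Rightarrow nR$. Let $n\to\infty$. ∎

## 7. Completing the proofs

### Proof of Theorem 2

The monotone weights form the cone generated by the indicators $\mathbf 1_{\mathcal F}$, $\mathcal F\in\mathcal L$. The weights with a cross-monotone sharing form the cone generated by the indicators $\mathbf 1_{\mathcal S_k\setminus\mathcal F}$. Their intersection is $\mathcal P_K$.

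The polar of an intersection of polyhedral cones is the sum of their polars. Writing $R-C=(R-m)+(m-C)$, we see that (ii) and (iii) are equivalent for every $K$. By Lemma 11 with $\mu=0$, they imply (i), with linear codes.

Every vector in the polar of $\mathcal P_K$ can be written as $R-C$ with $R,C\ge0$, and then $R$ is achievable. So every valid weight has nonpositive inner product with that polar. Hence $\mathcal W_K\subseteq\mathcal P_K$.

Proposition 10 gives the reverse inclusion for $K=4$, and so (i) implies (ii). For $K<4$, add isolated sinks with no demands and extend $w$ by $V\mapsto w(V\cap[K])$.

For $K=5$, let

$$w(V)=|V\cap[4]|+\mathbf 1\big[5\in V,\text{ and }V\text{ contains none of }12,\,23,\,34\big].$$

This weight is monotone. Giving each $k\le4$ the share $1$, and giving sink $5$ the second term, is a cross-monotone sharing. So $w\in\mathcal P_5$.

Now take message bits $a,b,c$ with patterns $135,145,245$ respectively, and use five unit links:

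| Link pattern | 125 | 235 | 345 | 1 | 4 |
|---|---|---|---|---|---|
| Symbol sent | $a+b$ | $a+b+c$ | $b+c$ | $b$ | $b$ |

Sink 1 recovers $a,b$; sink 2 recovers $c$; sink 3 recovers $a$; sink 4 recovers $b,c$; and sink 5 recovers all three. But $\langle w,R\rangle=9>8=\langle w,C\rangle$, so $w$ is not valid. Adding isolated sinks covers $K>5$. ∎

### Proof of Theorem 3

*Converse.* For an up-set $\mathcal F\subseteq2^{[4]}$, consider the messages and link symbols whose patterns $U$ satisfy $U\cap[4]\in\mathcal F$. Let $\rho_0(\mathcal F)$ be their limiting normalized joint entropy, as in Lemma 4.

Then $\rho_0$ satisfies the inequalities of the theorem. For the rates, and for $k\le4$, the argument is that of Lemma 4. A sink $k\ge5$ decodes all messages, and these determine all link symbols. So Fano's inequality gives the constraint for this $k$ too.

Apply Proposition 8 to $\rho_0$ on the up-sets not containing $\emptyset$. Then choose $m_\emptyset$ to give equality at the one remaining up-set, $2^{[4]}$. The function $\rho=m+\mu\gamma$ is at least $\rho_0$ and equals it at every $\mathcal T_k$. Hence $\rho$ also satisfies the inequalities.

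*Achievability.* Let $P=\{5,\dots,K\}$ and $Z=\{z\in\mathbb F_2^4:\sum_iz_i=0\}$. Put $Z_k=\{z\in Z:z_k=0\}$ for $k\le4$, and $Z_k=Z$ for $k\in P$. Place the coefficient $m_V$ on the pattern $V\cup P$, and zero on all other patterns.

For $\mathcal H\in\mathcal L$, let $\mathcal H_0=\{V\subseteq[4]:V\cup P\in\mathcal H\}$. The space $\sum_{U\in\mathcal H}Z_U$ is spanned by the incidence vectors of the edges of $\Gamma(\mathcal H_0)$. So $r(\mathcal H)=\gamma(\mathcal H_0)$. Also $(\mathcal S_k)_0=\mathcal T_k$.

Since $U\in\mathcal H$ implies $U\cap[4]\in\mathcal H_0$, we have $C^k(\mathcal T_k\setminus\mathcal H_0)\le C(\mathcal S_k\setminus\mathcal H)$. The inequalities of the theorem therefore imply (3), and Lemma 11 applies.

If $\mu=0$, the same argument gives condition (iii) of Theorem 2, and so (1) holds for all $w\in\mathcal P_K$. The five-sink code above violates such an inequality, and its fifth sink demands every message. So $\mu\gamma$ cannot be dropped. ∎

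### Proof of Theorem 1(d)

Let $\tau(V)=|V\cap\{2,3,4\}|$, a weight in $\mathcal G_4$. Split it as $\min(\tau,2)+\mathbf 1[\tau=3]$. Apply $J_\phi$ to the second term, with $\phi_1\equiv1$ and $\phi_j(t)=\mathbf 1[t\le1]$ for $j\ge2$. This gives

$$w^*=\min(\tau,2)+\mathbf 1[V\neq\emptyset]+\mathbf 1[V=[4]]\ \in\ \mathcal G_4\subseteq\mathcal P_4.$$

For distinct $j,k\ge2$, its values are

$$w^*(1)=1,\quad w^*(j)=w^*(1j)=2,\quad w^*(jk)=w^*(1jk)=w^*(234)=3,\quad w^*([4])=4.$$

*The weight $w^*$ spans an extreme ray of $\mathcal P_4$.* Every $w\in\mathcal P_4$ satisfies $w(V)\ge\sum_{k\in V}\xi_k([4])$. Hence

$$3w([4])\le\sum_kw(\bar k),\qquad w([4])\le w(1)+w(\bar1),\qquad2w([4])\le w(1j)+w(\bar1)+w(\bar j).$$

All of these are equalities for $w^*$. A summand $w\in\mathcal P_4$ of $w^*$ must share these equalities. It must also share the equalities $w(j)=w(1j)$ and $w(jk)=w(1jk)=w(234)$, which are tight monotonicity constraints. Together they determine $w$ up to a scalar.

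*No weight (2) with $G\supseteq U$ equals $cw^*$.* Suppose one does, and write $B=\sum_qF_q$. Evaluating at $[4]$ gives $c=|U|/4$.

If $c<1$, the value at $\{1\}$ forces $1\notin G$, $1\in T$ and $B(1)=c$. For $j\in G$, the value at $\{1,j\}$ then gives $2c\ge1+c$, a contradiction.

So $c=1$ and $G=U=[4]$. The singleton values force $T=\{2,3,4\}$ and $B(1)=1$. The equality $w^*(12)=w^*(2)$ forces $2\in Q$. But then $B(2)=B(1)$, so the value at $\{2,3\}$ is $2$ instead of $3$.

*Separation.* There are finitely many weights (2) for which $G\supseteq U$ and the implication in (H2) holds for all $V$. By the proof of (b), they lie in $\mathcal G_4\subseteq\mathcal P_4$. By the last two steps, the cone they generate does not contain $w^*$. So some vector $\delta$ has nonpositive inner product with all of them, while $\langle w^*,\delta\rangle>0$.

Choose a combination network with all $C_V>0$ and all rates $R_V=C_V+\delta_V>0$. Then $R$ violates the bound given by $w^*$.

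Consider any SLC bound for this network. All message patterns occur, so (H2) holds for all $V$. By (H1), replacing $G$ by $G\cup U$ can only strengthen the bound. Shrinking each cut to the links seen by its sink can also only strengthen it. The result is the bound for one of the finitely many weights above, which $R$ satisfies. Hence $R$ satisfies every SLC bound. ∎

The determination of $\mathcal W_K$ for $K\ge5$ remains open.

## References

1. A. Salimi, T. Liu and S. Cui, *Generalized cut-set bounds for broadcast networks*, arXiv:1301.5334, 2013.
2. A. Salimi, T. Liu and S. Cui, *Generalized cut-set bounds for broadcast networks*, IEEE Trans. Inf. Theory 61 (2015).
3. L. Grokop and D. N. C. Tse, *Fundamental constraints on multicast capacity regions*, arXiv:0809.2835, 2008.
4. C. Tian, *Latent capacity region: a case study on symmetric broadcast with common messages*, IEEE Trans. Inf. Theory 57 (2011), 3273–3285.
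5. S. Saeedi Bidokhti, V. M. Prabhakaran and S. N. Diggavi, *Capacity results for multicasting nested message sets over combination networks*, IEEE Trans. Inf. Theory 62 (2016); arXiv:1411.2417.
6. M. Salman and M. K. Varanasi, *Diamond message set groupcasting: from an inner bound for the DM broadcast channel to the capacity region of the combination network*, arXiv:2011.04760, 2020.
7. H. Romero and M. K. Varanasi, *Rate splitting, superposition coding and binning for groupcasting over the broadcast channel: a general framework*, arXiv:2011.04745, 2020.
8. Y. Sprumont, *Population monotonic allocation schemes for cooperative games with transferable utility*, Games Econom. Behav. 2 (1990), 378–394.
9. A. Albanese, J. Blömer, J. Edmonds, M. Luby and M. Sudan, *Priority encoding transmission*, IEEE Trans. Inf. Theory 42 (1996), 1737–1744.
10. R. W. Yeung and Z. Zhang, *On symmetrical multilevel diversity coding*, IEEE Trans. Inf. Theory 45 (1999), 609–621.
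11. L. Lovász, *Submodular functions and convexity*, in Mathematical Programming: The State of the Art, Springer, 1983, 235–257.
12. R. Rado, *A theorem on independence relations*, Quart. J. Math. 13 (1942), 83–89.
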